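\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}

\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\re}{Re}
\newcommand{\BlX}{\widetilde{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hb}{\overline{\mathfrak{h}}}
\newcommand{\tb}{\overline{\mathfrak{t}}}
\newcommand{\zb}{\overline{\mathfrak{z}}}
\newcommand{\fm}{\mathfrak{m}}

\title{Twisted cusps and blow-ups of extremal Poincar\'e type manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a small blow-up of an extremal Poincar\'e type manifold at a stable configuration of points always carries a complete extremal metric of finite volume. Its ends are cusps twisted by a holomorphic vector field on the divisor. The additional obstruction found by Sektnan vanishes exactly when this metric is of Poincar\'e type. Conversely, no such metric exists when the configuration is unstable.
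\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A compact K\"ahler manifold with no extremal metric is expected to break into pieces that carry complete extremal metrics \cite{Don02}. One is therefore led to look for such metrics on $M=X\setminus D$, where $X$ is a compact K\"ahler manifold and $D$ is a smooth divisor. The best understood ones are of Poincar\'e type. Auvray \cite{Auv} proved that these are asymptotic to the product of a hyperbolic cusp with an extremal metric on $D$. Hence the extremal vector field of $(X,D)$ has to restrict to that of $D$. This is one of the conditions in the Yau--Tian--Donaldson type conjecture of \cite{SzeT,AAS}. Apostolov, Auvray and Sektnan \cite{AAS} found explicit toric surfaces where it fails, although a complete extremal metric exists.

Sektnan \cite{Sek} extended the blow-up theorem of Arezzo, Pacard and Singer \cite{AP,APS} to Poincar\'e type metrics. He assumes that the points are balanced and generic, and that the condition on extremal vector fields survives the blow-up. He conjectured that the role of this last hypothesis is to keep the metric of Poincar\'e type. A hypothesis of the same kind appears in the later gluing theorems of Feng \cite{Feng}.

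We confirm this expectation. We introduce a class of complete metrics, called twisted cusp metrics, in which the blow-up problem can be solved with no condition on the divisor. We also remove the genericity condition, and we show that the remaining stability condition is necessary, up to its borderline case.

\subsection{Statement of results}

Throughout, $n=\dim X\geq 2$, and $D$ may be disconnected. Twisted cusp metrics are defined in Section \ref{background}. They are complete, with finite volume and bounded curvature. Near $D$ they are modelled on a K\"ahler metric $\omega_D$ on $D$ together with a positive Killing potential $f$. The size of the cusp is $f$, and at depth $t$ the metric parallel to $D$ is $\exp(-t\nabla f)^*\omega_D$. Extremal Poincar\'e type metrics correspond to locally constant $f$.

Let $\omega\in\Omega$ be an extremal metric of this kind, with extremal vector field $\X=J\nabla S(\omega)$. Let $\pi:\BlX\to X$ be the blow-up at distinct points $p_1,\dots,p_k\in M$. Given $a_1,\dots,a_k>0$, put
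\[
\Omega_\eps=\pi^*\Omega-\eps^2\sum_i a_i[E_i].
\]
Let $G$ be the connected group generated by the holomorphic vector fields on $X$ that are tangent to $D$ and vanish somewhere. Let $T\subset G$ be a compact torus fixing the points and preserving $\omega$. We write $\hb$ for the bounded $T$-invariant Killing potentials of $\omega$, and $\tb\subset\hb$ for the potentials of elements of $\mathfrak t$, constants included. Let $\fm$ be the $L^2$-orthogonal complement of $\tb$ in $\hb$. For $h\in\hb$ define the Hilbert--Mumford weight
\[
w(h)=\lim_{s\to\infty}\sum_i a_i^{n-1}\,h\big(\exp(s\nabla h)\,p_i\big).
\]

\begin{defn}
The weighted points are \emph{semistable} if $\X\in\mathfrak t$ and $w\geq0$ on $\fm$. They are \emph{stable} if moreover $w>0$ on $\fm\setminus\{0\}$.
\end{defn}

Let $\X_\eps\in\mathfrak t$ be the extremal vector field of $(\BlX,D,\Omega_\eps)$ relative to $T$; see \eqref{extfn}. Define $\mu_T\in\tb$ by $\langle\mu_T,\ell\rangle_{L^2}=\sum_i a_i^{n-1}\ell(p_i)$ for all $\ell\in\tb$.

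\begin{thm}\label{main}
Let $\omega\in\Omega$ be an extremal Poincar\'e type metric on $X\setminus D$, and let $p_i$ and $a_i$ be arbitrary. Let $T$ be a maximal compact torus in the stabiliser of the points in $G$. After pulling back by an element of $G$, we may assume that $\omega$ is $T$-invariant. Then the following hold for all sufficiently small $\eps>0$.
\begin{enumerate}
\item If the points are stable, then $\BlX\setminus D$ admits a $T$-invariant extremal twisted cusp metric $\widehat\omega_\eps\in\Omega_\eps$.
\item In that case, $\widehat\omega_\eps$ is of Poincar\'e type if
\begin{equation}\label{vf}
\X_\eps|_D=\X|_D ,
\end{equation}
and otherwise $\Omega_\eps$ contains no extremal Poincar\'e type metric. Condition \eqref{vf} holds either for all small $\eps$ or for none. It holds for none if $J\nabla\mu_T$ does not vanish identically on $D$.
\item If the points are not semistable, then $\Omega_\eps$ contains no $T$-invariant extremal twisted cusp metric and no extremal Poincar\'e type metric.
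\end{enumerate}
\end{thm}

The construction can be iterated, because it also applies to the metrics that it produces.

\begin{thm}\label{twisted}
Part (1) of Theorem \ref{main} holds for any compact torus $T\subset G$ fixing the points and any $T$-invariant extremal twisted cusp metric $\omega$.
\end{thm}

In \cite{Sek} it is assumed that $\X\in\mathfrak t$, that $\sum_i a_i^{n-1}h(p_i)=0$ for all $h\in\fm$, and that no nonzero $h\in\fm$ is critical at every $p_i$. These conditions imply stability, since $h$ increases along its gradient flow. They also imply that $T$ is maximal (Remark \ref{maximal}). So Theorem \ref{main} contains the main theorem of \cite{Sek}. Of the two further hypotheses made there, the spanning condition on the moment images of the points is not needed, and \eqref{vf} only decides the asymptotics. For compact manifolds, the analogue of (1) is due to Sz\'ekelyhidi \cite{Sze1}, and that of (3) to Stoppa \cite{Sto} and Della Vedova \cite{DV}.

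\begin{rem}
We do not decide the case of points that are semistable but not stable. For compact manifolds this case is understood for a single point \cite{Sze2,DS}. Here one would have to allow the points to collide, or to move into the cusp, as $\eps\to0$.
\end{rem}

\subsection{Strategy for proving the main theorem}

On the end, the extremal equation $S=\ell$ reduces to
\[
(2\Delta+S(\omega_D)-\ell)f=2 .
\]
If $f$ has to be constant, this prescribes $\ell$ on $D$ up to a constant, which is the origin of \eqref{vf}. If $f$ may be any Killing potential, the equation can be solved for every nearby $\ell$. The resulting metrics are not uniformly equivalent on $M$, but they become so after explicit diffeomorphisms, so we can treat the end as an unknown in the gluing. The obstruction that remains lies in $\fm$, and we remove it by moving the points, as in \cite{Sze1}.

For the converse, we prove that an extremal twisted cusp metric forces a lower bound for the relative log K-energy (Theorem \ref{lower}). We then exhibit a destabilising test configuration. Earlier, Aoi \cite{Aoi} obtained log K-semistability from Poincar\'e type metrics of constant scalar curvature in the absence of automorphisms, and convexity of the K-energy in the presence of cusps was studied in \cite{XZ,Xiao}.

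\subsection{Organisation of the article}

Section \ref{background} introduces twisted cusps. Section \ref{fredholm} treats the Lichnerowicz operator. It does not rely on the index computation of \cite{Sek}, in which a gap has been reported (see \cite[Section 1]{Feng}). Section \ref{vary} constructs the family of ends. Sections \ref{linear} and \ref{nonlinear} prove Theorem \ref{twisted}. Section \ref{necessary} completes the proof of Theorem \ref{main}, and Section \ref{examples} gives examples.

\section{Poincar\'e type and twisted cusp metrics}\label{background}

\subsection{Conventions}

We follow \cite{Gau}. Thus $dd^c=2i\partial\bar\partial$, $S$ is the Riemannian scalar curvature, $\Delta\geq0$, and $\omega^{[j]}=\omega^j/j!$. We write $\X_\ell=J\nabla\ell$ for the Killing field with potential $\ell$. If $\phi$ is invariant, the potential of $\X_\ell$ for $\omega+dd^c\phi$ is normalised to be $\ell_\phi=\ell+d^c\phi(\X_\ell)$. In this way $\tb$ is one vector space for all invariant metrics in a class.

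Let $\cD u=2\nabla^{0,1}\bar\partial u$, and let $L=\Delta^2+\cdots$ be the real part of $\cD^*\cD$. The imaginary part is a multiple of $J\nabla S$, so $L=\cD^*\cD$ on functions invariant under this field. The derivative of $\phi\mapsto S(\omega+dd^c\phi)-\ell_\phi$ at $0$ is
\begin{equation}\label{linearisation}
u\mapsto -Lu+\langle d(S(\omega)-\ell),du\rangle .
\end{equation}

\subsection{Definition of a twisted cusp metric}

Let $\omega_X\in\Omega$ be a K\"ahler metric on $X$, and let $\sigma$ be a defining section of $D$. Choose a Hermitian metric on the normal bundle $\varpi:N\to D$. Choose also a smooth tubular neighbourhood map $\iota$, from a neighbourhood of the zero section into $X$, which induces the identity on $D$ and on $N$.

For $y\in N$ put $t=\log(-\log|y|)$ and $x=\varpi(y)$. In a local trivialisation write the fibre coordinate as $e^{-\zeta}$, and let $\theta=\operatorname{Im}\zeta$. Near the level $t=s$ we use the quasi-coordinates $(t-s,e^{-s}\theta,x)$, on sets of unit size in the local universal cover. A tensor is $O(e^{\tau t})$ if each of its derivatives in these charts is bounded by a multiple of $e^{\tau s}$. It is \emph{negligible} if this holds for every $\tau$. The H\"older spaces $C^{j,\alpha}_\tau=e^{\tau t}C^{j,\alpha}$ are defined with the same charts. A metric $\omega_X+dd^c\varphi$ is of \emph{Poincar\'e type} if, after pulling back by $\iota$, it is uniformly equivalent to the Euclidean metric in these charts and $d\varphi=O(1)$.

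A \emph{model} is a pair $(\psi,f)$, where $\omega_D=\omega_X|_D+dd^c\psi$ is a K\"ahler metric on $D$ and $f>0$ is a Killing potential for it. Put $W=\nabla f$ and $\xi=JW$, and let $\Phi_s$ be the flow of $W$. The functions
\[
\psi_s=\psi-\int_0^s f\circ\Phi_{-\tau}\,d\tau
\]
satisfy $\omega_X|_D+dd^c\psi_s=\Phi_{-s}^*\omega_D$. Since $W$ has zeros, it lifts to a fibrewise linear holomorphic vector field $\widehat W$ on $N$, with flow $\widehat\Phi_s$. We do not assume that $W$ extends to $X$. Lifts of commuting Hamiltonian Killing fields commute, because the bracket is a locally constant multiple of the Euler field and vanishes over a common zero. Define
\[
F(y)=\widehat\Phi_{t(y)}(y),\qquad \Psi=\iota\circ F,\qquad U(y)=\psi_t(\Phi_t x).
\]
We have $dt(\widehat W)=O(e^{-t})$. So for small $y'$ the equation $s=t(\widehat\Phi_{-s}y')$ has a unique large solution, and this solution is $t(y')+o(1)$. Hence $\Psi$ is a diffeomorphism from $\{t\gg0\}$ onto a punctured neighbourhood of $D$.

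\begin{defn}
A K\"ahler metric $\omega=\omega_X+dd^c\varphi$ on $M$ is a \emph{twisted cusp metric} in the class $\Omega$ if, for some model, some choice of the data above and some $\eta_0\in(0,1)$,
\[
\varphi\circ\Psi=U+O(e^{-\eta_0t}).
\]
It is \emph{$T$-invariant} if $\varphi$, the model and all the data can be chosen $T$-invariant.
\end{defn}

A change of $\omega_X$ is absorbed by $\psi$, up to a negligible error, and the definition is preserved by automorphisms of $(X,D)$. If $\widehat W=0$, the metric is of Poincar\'e type.

\begin{lem}\label{modellem}
Let $B=1+\widehat W\otimes dt$ and $J'=B^{-1}J_NB$. Up to negligible terms,
\begin{equation}\label{exact}
\Psi^*J=J',\qquad \Psi^*\big(\omega_X+dd^c(U\circ\Psi^{-1})\big)=\varpi^*\omega_D-d(f\,d^c_{J'}t).
\end{equation}
In the $T$-invariant case each $\ell\in\tb$ satisfies $\ell\circ\Psi=\ell_D+O(e^{-\eta_0t})$, where $\ell_D$ is the corresponding potential for $\omega_D$.
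\end{lem}

\begin{proof}
Use the coordinates $(\zeta,x)$ on $N$ and the corresponding logarithmic coordinates on $X$. Then $\iota$ differs from the identity, and $\omega_X$ from $\varpi^*(\omega_X|_D)$, by terms whose derivatives are all bounded by multiples of $|y|$. The derivatives of order $j$ of $F$, $F^{-1}$ and $U$ grow at most like $e^{C_jt}$, while $|F(y)|\leq\exp(-e^t+Ct)$. So we may replace $(X,\omega_X)$ by $(N,\varpi^*(\omega_X|_D))$.

The first formula follows from $dF=d\widehat\Phi_t\circ B$. For the second, put $s=t\circ F^{-1}$ and $x'=\varpi\circ F^{-1}=\Phi_{-s}\circ\varpi$. Then $U\circ F^{-1}=\psi_s\circ\varpi$. Writing $d^c_D$ for the derivative at fixed $s$, we have
\begin{align*}
d^c(U\circ F^{-1})&=d^c_D\psi_s-f(x')\,d^cs,\\
\omega_X|_D+d(d^c_D\psi_s)&=\Phi_{-s}^*\omega_D-ds\wedge d^c_D(f\circ\Phi_{-s})=x'^*\omega_D .
\end{align*}
This proves \eqref{exact}. Evaluating the first line on $\X_\ell$ shows that the potential of $\X_\ell$ is $\ell_D(x')-f(x')\,d^cs(\X_\ell)$. The last term pulls back to $O(e^{-t})$, and the remainder $\varphi\circ\Psi-U$ contributes $O(e^{-\eta_0t})$.
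\end{proof}

From now on we identify the end of $M$ with $\{t\gg0\}$ by $\Psi$, and extend $t$ to an invariant function $t\geq1$ on $M$. The structure \eqref{exact} is invariant under the circle action on $N$. In quasi-coordinates it agrees up to $O(e^{-t})$ with the following K\"ahler structure on $Z=\mathbb R^2\times D$:
\[
\omega_Z=\omega_D-d(fe^{-t}d\theta),\qquad e_1=\partial_t,\qquad e_2=Je_1=e^t\partial_\theta+\xi .
\]
Here $e_1,e_2$ are orthogonal to $TD$, and $|e_i|^2=f$. The volume form is $fe^{-t}dt\wedge d\theta\wedge\omega_D^{[n-1]}$. It follows that a twisted cusp metric is complete, that its curvature is bounded to all orders, and that $\operatorname{Vol}\{t\geq\tau\}\leq Ce^{-\tau}$. If $\omega_P$ is any Poincar\'e type metric, then near $D$
\begin{equation}\label{rough}
e^{-Ct}\omega_P\leq\omega\leq e^{Ct}\omega_P,\qquad C^{-1}t\leq-\varphi\leq Ct,\qquad \big|t-\log(-\log|\sigma|)\big|\leq C.
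\end{equation}

In the holomorphic coordinates $(e^t+i\theta,\Phi_tx)$, the volume form of $Z$ is $fe^{-2t}\Phi_{-t}^*\omega_D^{[n-1]}$ times the Euclidean area form. Repeat the computation in the lemma, with $\Ric(\omega_D)$ and its Hamiltonian $\frac12\Delta f$ in place of $\omega_D$ and $f$. This gives
\[
\Ric(\omega_Z)=\Ric(\omega_D)-d\big((\tfrac12\Delta f-1)e^{-t}d\theta\big)-\tfrac12dd^c\log f .
\]
Since $\Delta_Z\log f=\Delta f/f$, taking the trace gives
\begin{equation}\label{scalZ}
S(\omega_Z)=S(\omega_D)+2(\Delta f-1)/f .
\end{equation}
So if a $T$-invariant twisted cusp metric has scalar curvature $\ell\in\tb$, its model satisfies
\begin{equation}\label{modeleq}
(2\Delta+S(\omega_D)-\ell_D)f=2 .
\end{equation}
The manifold $Z$ is a semisimple principal fibration over the hyperbolic plane in the sense of \cite{AJL}, and \eqref{modeleq} is a weighted scalar curvature equation in the sense of Lahdili \cite{Lah1}.

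\subsection{Basic properties}

Let $K$ be the identity component of the subgroup of $G$ preserving $\omega$.

\begin{lem}\label{group}
For a twisted cusp metric, $K$ is compact, and its Lie algebra consists of the fields $\X_h$ with $h$ a bounded Killing potential. Choose $\omega_X$ to be $K$-invariant, and let $h_X=h-d^c\varphi(\X_h)$. Then $h$ and $h_X$ have the same limits along every flow line of $\nabla h$ in $M$.
\end{lem}

\begin{proof}
The isometry group of a complete manifold of finite volume is compact. As the curvature is bounded, a Killing field grows at most like $e^{Ct}$. Suppose it is holomorphic, and write $D=\{z_1=0\}$ locally. By \eqref{rough}, its coefficients in the frame $z_1\partial_1,\partial_2,\dots,\partial_n$ are bounded by a power of $|\log|z_1||$. So it extends to $X$ and is tangent to $D$. Since $G$ is closed in $\operatorname{Aut}(X)$, the group $K$ is compact.

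A pluriharmonic function bounded by $Ct$ extends over $D$ and is constant, so $\varphi$ is $K$-invariant. Each element of $\mathfrak k$ has a potential $h_X$ for $\omega_X$, and hence a potential $h$ for $\omega$. Along a flow line of $\nabla h$ both functions increase, and $h-h_X=d\varphi/ds$. Since $\nabla h$ is tangent to $D$, \eqref{rough} gives $|\varphi|\leq C\log(2+|s|)$ along the line. So the limits agree as $s\to\pm\infty$, and in particular $h$ is bounded. Conversely, a holomorphic Killing field that is Hamiltonian on $M$ is Hamiltonian for an invariant metric on $X$, because $H^1(X,\mathbb R)\to H^1(M,\mathbb R)$ is injective. Hence it has a zero.
\end{proof}

We use the following result of Auvray \cite[Theorem 3]{Auv}: an extremal Poincar\'e type metric equals $\varpi^*\omega_D+a\,dt\wedge d^ct+O(e^{-\eta_0t})$, for some $\eta_0>0$, a K\"ahler metric $\omega_D\in\Omega|_D$ and a locally constant $a>0$. The second part of the next lemma is Calabi's argument \cite{Cal}.

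\begin{lem}\label{poincare}
Let $\omega$ be an extremal Poincar\'e type metric, and let $T\subset K$ be a torus.
\begin{enumerate}
\item $\omega$ is a $T$-invariant twisted cusp metric, with $f=a$ and $\widehat W=0$.
\item If $\X\in\mathfrak t$, every element of $\mathfrak g$ commuting with $T$ has the form $J\nabla h_1+\nabla h_2$ with $h_1,h_2\in\hb$. Consequently every compact torus of $G$ is conjugate into $K$.
\end{enumerate}
\end{lem}

\begin{proof}
The metric $\omega_D$ is determined by $\omega$, so it is invariant. Choose invariant data, take $\eta_0<1$, and put $u=\varphi-\psi+at$. Then $du=O(1)$ and $dd^cu=O(e^{-\eta_0t})$. The circle average $\bar u$ satisfies $u-\bar u=O(e^{-t})$. Hence $(\partial_t^2-\partial_t)\bar u$ and $dd^c_D\bar u$ are $O(e^{-\eta_0t})$. As $\partial_t\bar u$ is bounded, the first estimate gives $\partial_t\bar u=O(e^{-\eta_0t})$. The second shows that $\lim_{t\to\infty}\bar u$ is locally constant, and we absorb it into $\psi$.

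A field as in (2) has a $T$-invariant complex potential $h$ for $\omega$, and $h=O(1)$ because $d\varphi=O(1)$. Then $Lh=\cD^*\cD h=0$. Since $L$ is real, integration by parts shows that the real and imaginary parts of $h$ lie in $\hb$. Now apply this to a maximal torus of $K$, which contains the central field $\X$. Its centraliser in $\mathfrak g$ is its complexification, so it is a maximal compact torus of $G$. All such tori are conjugate.
\end{proof}

\begin{rem}\label{maximal}
Assume the hypotheses of \cite{Sek} listed after Theorem \ref{twisted}, and let $J\nabla h_1+\nabla h_2$ vanish at every $p_i$. The Poisson bracket $\langle J\nabla h_1,\nabla h_2\rangle$ lies in $\fm$, so $\sum_ia_i^{n-1}(|\nabla h_1|^2+|\nabla h_2|^2)(p_i)=0$. Thus $h_1,h_2\in\tb$, and $T$ is maximal in the stabiliser of the points.
\end{rem}

\section{Fredholm properties of the Lichnerowicz operator}\label{fredholm}

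In this section $\omega$ is a $T$-invariant twisted cusp metric whose model satisfies \eqref{modeleq} for some $\ell\in\tb$. The metric itself need not be extremal. All functions are $T$-invariant from now on. Let $\hb_D$ be the space of Killing potentials on $(D,\omega_D)$ that are invariant under $T$ and $\xi$. Let $\chi=\chi(t)$ be a cut-off function supported on the end and equal to $1$ near $D$.

\begin{prop}\label{fredprop}
The following hold for all sufficiently small $\eta>0$.
\begin{enumerate}
\item If $u\in C^{4,\alpha}_{-\eta}$ is supported sufficiently far along the end, then $\|u\|_{C^{4,\alpha}_{-\eta}}\leq C\|Lu\|_{C^{0,\alpha}_{-\eta}}$.
\item The operator $L:C^{4,\alpha}_{-\eta}\oplus\chi\hb_D\to C^{0,\alpha}_{-\eta}$ has kernel $\hb$ and image $\hb^\perp$. In particular, it is Fredholm of index zero.
\end{enumerate}
\end{prop}

\subsection{The indicial roots}

On functions independent of $\theta$, the operator $L_Z$ is a translation invariant elliptic operator on $\mathbb R\times D$. A number $\lambda\in\mathbb C$ is an \emph{indicial root} if $L_Z(e^{\lambda t}v)=0$ for some nonzero $v$ on $D$. For constant $f$ these roots were studied by Auvray \cite{Auv}.

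\begin{lem}\label{roots}
The only indicial root with $0\leq\re\lambda\leq\frac12$ is $0$. The real solutions of $L_Zu=0$ that are polynomial in $t$ are the elements of $\hb_D$.
\end{lem}

\begin{proof}
By \eqref{scalZ} and \eqref{modeleq} we have $S(\omega_Z)=\ell_D$. So $L_Z=\cD^*\cD$ on $T$-invariant functions. Put $\mathsf e=e_1-ie_2$. Then
\[
\nabla^{1,0}u=\frac{\bar{\mathsf e}u}{2f}\,\mathsf e+\nabla^{1,0}_Du,\qquad [\bar{\mathsf e},\mathsf e]^{1,0}=\mathsf e+2i\xi^{1,0}.
\]
Also $[\bar Y,\mathsf e]^{1,0}=0$ for every $(0,1)$-field $\bar Y$ on $D$. Computing $\bar\partial\nabla^{1,0}u$ with these brackets gives
\[
|\cD u|^2=f^{-2}|(\bar{\mathsf e}+1)\bar{\mathsf e}u|^2+4f\,|\bar\partial_D(\bar{\mathsf e}u/f)|^2+|\cD_Du|^2 .
\]

Since $\xi$ commutes with $L_Z$, we may assume that $\xi v=i\kappa v$ with $\kappa\in\mathbb R$. Since $L_Z$ is real, we may conjugate and assume that $\kappa\leq0$. On functions of this weight, $\bar{\mathsf e}=\partial_t-\kappa$, and its adjoint for the measure $e^{-t}dt$ is $1-\partial_t-\kappa$. Put $\nu=(\lambda-\kappa)(1-\lambda-\kappa)$. We obtain
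\begin{multline}\label{pencil}
\int_Df\bar v\,e^{-\lambda t}L_Z(e^{\lambda t}v)\\
=\nu(\nu+2-2\kappa)\int_D\frac{|v|^2}f+4\nu\int_Df^2|\bar\partial(v/f)|^2+\int_Df|\cD_Dv|^2 .
\end{multline}
In the given strip,
\[
\re\nu=(\re\lambda-\kappa)(1-\re\lambda-\kappa)+(\operatorname{Im}\lambda)^2
\]
is positive unless $\lambda=\kappa=0$. When it is positive, the right-hand side of \eqref{pencil} divided by $\nu$ has positive real part. So a root in the strip has $\lambda=\kappa=0$ and $\cD_Dv=0$. The same applies to $\bar v$, and therefore $v\in\hb_D\otimes\mathbb C$. Conversely, $L_Z$ annihilates $\hb_D$.

A solution of positive degree in $t$ would give, by differentiation, a solution $tv+v'$ with $0\neq v\in\hb_D$. By averaging we may take $\xi v'=0$. Pairing the equation with $fv$ shows that the derivative of \eqref{pencil} at $\lambda=0$ vanishes. But this derivative is positive.
\end{proof}

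\subsection{Proof of Proposition \ref{fredprop}}

We use the standard theory on cylinders \cite{LM,MP}. Each vertical strip contains finitely many roots. If there is no root with real part $\tau$, then $L_Z$ is invertible on the H\"older and Sobolev spaces of weight $e^{\tau t}$ on $\mathbb R\times D$. Suppose $\tau'<\tau$ are two such weights, and that $u\in C^{4,\alpha}_\tau$ and $L_Zu\in C^{0,\alpha}_{\tau'}$ on a half-cylinder. Then $u\in C^{4,\alpha}_{\tau'}$, modulo solutions of the form $e^{\lambda t}$ times a polynomial in $t$ with $\tau'<\re\lambda<\tau$. We take $\eta<\eta_0$ so small that no root has real part in $[-\eta,0)$.

Let $\bar u$ be the circle average of $u$ on the end. The orbits have length comparable to $e^{-t}$, and \eqref{exact} is circle invariant. Hence
\begin{equation}\label{average}
|u-\bar u|\leq Ce^{-t}\sup_{\text{orbit}}|du|,\qquad L_Z\bar u=\overline{Lu}+\mathcal Ru,
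\end{equation}
where $\mathcal R$ is built from averaging and from fourth order operators with coefficients $O(e^{-\eta_0t})$. Let $u$ be supported in $\{t\geq A\}$. The Schauder estimates, \eqref{average} and the invertibility of $L_Z$ give
\[
\|u\|_{C^{4,\alpha}_{-\eta}}\leq C\big(\|Lu\|_{C^{0,\alpha}_{-\eta}}+\|u\|_{C^0_{-\eta}}\big)\leq C\|Lu\|_{C^{0,\alpha}_{-\eta}}+Ce^{-\eta_0A}\|u\|_{C^{4,\alpha}_{-\eta}} .
\]
For large $A$ this proves (1).

The same argument works in $W^{4,2}(M)$, using the Poincar\'e inequality on the orbits, because $L^2(M)$ corresponds to the line $\re\lambda=\frac12$. With interior estimates, it shows that $L:W^{4,2}\to L^2$ has a finite dimensional kernel $\mathcal K$ and closed image. By self-adjointness the image is $\mathcal K^\perp$.

Now let $u\in L^2$ and $Lu\in C^{0,\alpha}_{-\eta}$. A chart at level $s$ covers its image at most $Ce^s$ times, so local estimates give $u\in C^{4,\alpha}_{1/2}$. Suppose that $u\in C^{4,\alpha}_\tau$ with $0<\tau\leq\frac12$. By \eqref{average}, both $L_Z\bar u$ and $u-\bar u$ have weight $\max(\tau-\eta_0,-\eta)$. By Lemma \ref{roots} and the Schauder estimates, we can therefore lower $\tau$ in finitely many steps until $0<\tau<\eta_0-\eta$. One more step gives $u-\chi v\in C^0_{-\eta}$ for some $v\in\hb_D$. As $L(\chi v)=O(e^{-\eta_0t})$, it follows that $u-\chi v\in C^{4,\alpha}_{-\eta}$.

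In particular, the elements of $\mathcal K$ are $O(1)$. Integration by parts then gives $\mathcal K=\hb$, and (2) follows. \qed

\section{Varying the asymptotics}\label{vary}

In Sections \ref{vary}--\ref{nonlinear}, $\omega$ is a $T$-invariant twisted cusp metric with $S(\omega)=\ell_0\in\tb$. We use a parameter $b=(\ell,v)\in\tb\times\hb_D$ close to $b_0=(\ell_0,0)$.

\subsection{The equation on the divisor}

Let $H_D$ be the compact group generated by the Killing fields with potentials in $\hb_D$. Let $\zb\subset\hb_D$ be the subspace of $H_D$-invariant elements. It contains $f$ and every $\ell_D$. We argue as LeBrun and Simanca \cite{LS} do.

\begin{lem}\label{ift}
For $\ell$ near $\ell_0$ there is a smooth family of $H_D$-invariant models $(\psi+\phi^\ell,f^\ell)$ that solve \eqref{modeleq} for $\ell$ and equal $(\psi,f)$ at $\ell_0$. The Killing field of $f^\ell$ is central in the Lie algebra of $H_D$. If $f$ and $(\ell-\ell_0)_D$ are locally constant, then so is $f^\ell$.
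\end{lem}

\begin{proof}
For $H_D$-invariant $\phi\in C^{4,\alpha}(D)$ orthogonal to $\zb$, and $g\in\zb$, consider
\[
(\phi,g,\ell)\mapsto S(\omega_D+dd^c\phi)+2(\Delta_\phi g_\phi-1)/g_\phi-(\ell_D)_\phi .
\]
This vanishes at $(0,f,\ell_0)$. The metric on $Z$ given by the model $(\psi+\phi,f_\phi)$ is $\omega_Z+dd^c\phi$. So by \eqref{linearisation}, the derivative in $\phi$ is $-L_Z=-f^{-1}\cD_D^*f\cD_D$. On $H_D$-invariant functions this operator is self-adjoint for the measure $f\omega_D^{[n-1]}$, with kernel $\zb$.

The derivative in $g$ is $f^{-1}\mathsf A$, where $\mathsf A=2\Delta+S(\omega_D)-(\ell_0)_D$. Since $\mathsf Af=2$,
\[
\int_Dg\,\mathsf Ag=2\int_D\Big(\frac{g^2}f+f^2|d(g/f)|^2\Big)>0\qquad\text{for }g\neq0 .
\]
So $f^{-1}\mathsf A$ maps $\zb$ isomorphically onto a complement of the image of $L_Z$. The implicit function theorem and elliptic regularity give the family. In the locally constant case, $\phi=0$ and $2/g=2/f-(\ell-\ell_0)_D$ is a solution, and the last claim follows from uniqueness.
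\end{proof}

For $v\in\hb_D$, the automorphism $\gamma_v=\exp(\nabla v)$ of $D$ commutes with the centre of $H_D$. Pulling back by it gives $T$-invariant models
\[
\psi^b=\psi+\phi^\ell\circ\gamma_v+\int_0^1v\circ\gamma_{sv}\,ds,\qquad f^b=f^\ell\circ\gamma_v ,
\]
which still solve \eqref{modeleq} for $\ell$. The gradient fields $W_b$ are independent of $v$ and commute with each other. Choose lifts $\widehat W_b$ depending affinely on $W_b$, with $\widehat W_{b_0}=\widehat W$. Let $F_b,\Psi_b,U_b$ be the resulting objects.

\subsection{The family on $M$}

Put $U'=\varphi\circ\Psi-U=O(e^{-\eta_0t})$, and define
\[
\varphi_b=(1-\chi)\varphi+\chi\cdot(U_b+U')\circ\Psi_b^{-1},\qquad \omega_b=\omega_X+dd^c\varphi_b .
\]
Define a $T$-equivariant diffeomorphism $\Upsilon_b$ of $M$ by
\[
\Upsilon_b(\Psi(y))=\iota\big(\exp\big(t\widehat W+t\chi(t)(\widehat W_b-\widehat W)\big)y\big),\qquad t=t(y).
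\]
It equals $\Psi_b\circ\Psi^{-1}$ near $D$, and it is the identity off the support of $\chi$.

The right-hand sides of \eqref{exact} are smooth in $b$ with values in the tensors that are $O(1)$. The error terms in Lemma \ref{modellem} keep their decay when differentiated in $b$. Hence $\Upsilon_b^*(J,\omega_b)$ is a family of K\"ahler structures which is smooth in $b$ in every norm $C^{j,\alpha}_0$. Moreover, the model of $\omega_b$ solves \eqref{modeleq}, so $\Upsilon_b^*(S(\omega_b)-\ell)$ and its derivatives in $b$ are $O(e^{-\eta_0t})$. Write $(S-\ell)(\omega')$ for the scalar curvature of $\omega'$ minus the potential $\ell$ taken with respect to $\omega'$. Then
\begin{equation}\label{Smap}
\mathcal S(u,b)=\Upsilon_b^*\Big[(S-\ell)\big(\omega_b+dd^c(u\circ\Upsilon_b^{-1})\big)\Big]
\end{equation}
is a smooth map from a neighbourhood of $(0,b_0)$ in $C^{4,\alpha}_{-\eta}\times\tb\times\hb_D$ to $C^{0,\alpha}_{-\eta}$.

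Since $S(\omega)-\ell_0=0$, the variation of $\Upsilon_b$ does not contribute to the derivative of $\mathcal S$ at $(0,b_0)$. For $\dot b=(\dot\ell,v)$, this derivative is
\begin{equation}\label{dS}
(u,\dot b)\mapsto-L(u+\dot\varphi)-\dot\ell ,
\end{equation}
where $\dot\varphi$ is the variation of $\varphi_b$. The variations of $\Phi_s$ and $F_b^{-1}$ are bounded by $C|s|$ and $Ct$, because the fields commute. Hence $|\dot\varphi|\leq Ct^2$. If $\dot\ell=0$, the variation of $\psi_s$ is $v\circ\Phi_{-s}$, and so $\dot\varphi=\chi v$. Finally,
\begin{equation}\label{orth}
\int_Mh\,L(u+\dot\varphi)\,\omega^{[n]}=0\qquad\text{for all }h\in\hb .
\end{equation}
Indeed, cutting off $h$ at level $\tau$ and integrating by parts leaves an error of at most $C\tau^2e^{-\tau}$.

\section{Linear theory in doubly weighted spaces}\label{linear}

Assume now that the points are stable. For $m\in\fm$ put $q_i(m)=\exp(\nabla m)p_i$. These are distinct fixed points of $T$ in $M$. The sum defining $w$ increases with $s$, and the unit sphere of $\fm$ is compact. So there is an $R$ such that
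\begin{equation}\label{outward}
\sum_ia_i^{n-1}m(q_i(m))>0\qquad\text{whenever }|m|=R .
\end{equation}
We will blow up the points $q_i=q_i(m)$ with $|m|\leq R$. They stay in a compact subset of $M$, and all estimates below are uniform in $m$. Choose a nonzero bump function $\varrho(t)\geq0$, and choose $\chi$, with disjoint supports lying beyond this compact set.

\subsection{The approximate solution}

Near $q_i$ take holomorphic coordinates $z$, depending smoothly on $m$, in which $T$ acts linearly and $\omega=\omega_{\mathrm{euc}}+\mathsf a$ with $|\mathsf a|\leq C|z|^2$. They are obtained by transporting linearising coordinates from $p_i$ and making the canonical linear and quadratic corrections. Let $\gamma_i(|z|)$ be a fixed cut-off function, equal to $1$ near $q_i$ and supported in a small ball $B_i$.

Let $\Gamma$ be the fundamental solution of $\Delta^2$ on $\mathbb C^n$. It is a multiple of $|z|^{4-2n}$, or of $\log|z|$ if $n=2$. The Burns--Simanca metric is a scalar-flat $U(n)$-invariant metric on $\Bl_0\mathbb C^n$ in the class $-[E]$. It has the form $dd^c(|z|^2/4+\upsilon)$, where
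\[
\upsilon=-c\,\Gamma+O(|z|^{3-2n})\quad\text{as }|z|\to\infty,\qquad c>0,
\]
with the corresponding bounds on derivatives \cite[Chapter 8]{SzeB}. Put $\upsilon_i(z)=a_i\eps^2\upsilon(z/(\sqrt{a_i}\eps))$, dropping the additive constant when $n=2$. As in \cite{SS}, we add this potential to $\omega$ and set
\[
\omega_\eps=\omega+\sum_idd^c(\gamma_i\upsilon_i).
\]
Near $E_i$ this is a rescaled Burns--Simanca metric plus $\pi^*\mathsf a$. So for small $\eps$ it is a K\"ahler metric in $\Omega_\eps$. Let $r=(|z|^2+\eps^2)^{1/2}$ on $B_i$.

\begin{lem}\label{error}
The function $\mathsf s_\eps=(S-\ell_0)(\omega_\eps)$ is supported over the balls $B_i$, and there $|\nabla^j\mathsf s_\eps|\leq C_j\eps^{2n-2}r^{2-2n-j}$.
\end{lem}

\begin{proof}
Where $r\leq C\eps$, we are perturbing a scalar-flat metric by a term of relative size $r^2$. So $S(\omega_\eps)$ is bounded, as is the potential $\ell_0$. Elsewhere put $\mathsf b=dd^c\upsilon_i$, which has size $(\eps/r)^{2n-2}$. Where $\gamma_i=1$, Taylor's formula at scale $r$ gives
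\[
|S(\omega_{\mathrm{euc}}+\mathsf a+\mathsf b)-S(\omega_{\mathrm{euc}}+\mathsf a)-S(\omega_{\mathrm{euc}}+\mathsf b)|\leq Cr^{-2}\cdot r^2\cdot(\eps/r)^{2n-2}.
\]
The second scalar curvature is $\ell_0$ and the third is zero. The potential $\ell_0$ changes by at most $C\eps^{2n-2}r^{4-2n}$. Where $\gamma_i\neq1$, the metric is within $C\eps^{2n-2}$ of $\omega$. Derivatives are estimated in the same way.
\end{proof}

\subsection{The uniform inverse}

Fix
\[
\delta=\tfrac92-2n .
\]
Over $B_i$, let $\|\cdot\|_{j,\alpha;\tau}$ be the scale invariant H\"older norm of $\omega_\eps$ with weight $r^\tau$. On the complement of the half-size balls we use $C^{j,\alpha}_{-\eta}$. We give the domain and the target the norms
\[
\|u\|=\|du\|_{3,\alpha;\delta-1}+\|u\|_{C^{4,\alpha}_{-\eta}},\qquad \|g\|=\|g\|_{0,\alpha;\delta-4}+\|g\|_{C^{0,\alpha}_{-\eta}} .
\]
Measuring $du$ rather than $u$ lets us include $n=2$, where $\delta>0$; compare \cite{BR}. Let $\mathcal B$ be the space of triples $\mathbf u=(u,\dot b,\beta)$ with $\dot b\in\tb\times\hb_D$, $\beta\in\fm$ and
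\begin{equation}\label{gauge}
\int\varrho\,uh\,\omega^{[n]}=0\qquad\text{for all }h\in\hb .
\end{equation}
Define $\mathcal S_\eps$ by \eqref{Smap}, with $\omega_b+\sum_idd^c(\gamma_i\upsilon_i)$ in place of $\omega_b$. We will solve
\begin{equation}\label{equation}
\mathcal S_\eps(u,b_0+\dot b)-\varrho\beta=0 .
\end{equation}
By \eqref{linearisation} and \eqref{dS}, the left-hand side is $\mathsf s_\eps+P_\eps\mathbf u+Q_\eps(\mathbf u)$, with linear part
\[
P_\eps\mathbf u=-L_{\omega_\eps}(u+\dot\varphi)+\langle d\mathsf s_\eps,du\rangle-\dot\ell-\varrho\beta .
\]

\begin{lem}\label{liouville}
Suppose that $Lu=0$ and $|du|\leq C|z|^{\delta-1}$ on flat $\mathbb C^n\setminus\{0\}$, or that $Lu=0$ and $|du|\leq C(1+|z|)^{\delta-1}$ on the Burns--Simanca space. Then $u$ is constant.
\end{lem}

\begin{proof}
In the flat case, expand the partial derivatives of $u$ in spherical harmonics. All exponents that occur are integers, while $\delta-1$ is not, so $du=0$.

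In the second case, $|\Delta^2_{\mathrm{euc}}u|\leq C|z|^{\delta-2-2n}$ at infinity. Since $\delta<1$, the same expansion gives $u=c_0+c_1\Gamma+O(|z|^{3-2n})$. Now $Lu$ is a divergence, and the flux through large spheres tends to $c_1$. So $c_1=0$. We may then integrate by parts to get $\cD u=0$. Thus $\nabla u$ is a holomorphic vector field that tends to zero at infinity, and it vanishes by Hartogs' theorem.
\end{proof}

\begin{prop}\label{inverse}
For small $\eps$, the operator $P_\eps$ is an isomorphism from $\mathcal B$ onto the target space, and $\|P_\eps^{-1}\|\leq C$.
\end{prop}

\begin{proof}
Apply Proposition \ref{fredprop} to $\omega_\eps$. It shows that $(u,v)\mapsto L_{\omega_\eps}(u+\chi v)$ has index zero. The term involving $\mathsf s_\eps$ is compact. Condition \eqref{gauge} lowers the index by $\dim\hb$, and the variables $(\dot\ell,\beta)$ raise it by the same amount. So $P_\eps$ has index zero, and it suffices to prove that $\|\mathbf u\|\leq C\|P_\eps\mathbf u\|$.

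Suppose instead that $\eps_j\to0$, $m_j\to m$, $\|\mathbf u_j\|=1$ and $\|P_{\eps_j}\mathbf u_j\|\to0$. A subsequence converges locally on $M\setminus\{q_i\}$ to a solution of
\[
L(u+\dot\varphi)+\dot\ell+\varrho\beta=0 .
\]
The singularities at the $q_i$ are removable, because $\delta>4-2n$. Pair the equation with $\beta$, and use \eqref{orth} and $\tb\perp\fm$. This gives $\int\varrho\beta^2=0$. A Killing potential that vanishes on an open set is zero, so $\beta=0$. Pairing with $\dot\ell$ now gives $\dot\ell=0$. Hence $u+\chi v\in\hb$, and \eqref{gauge} gives $u+\chi v=0$. As $u$ decays, $v=0$ and $u=0$.

Thus $\dot b_j\to0$ and $\beta_j\to0$. By interior estimates and Proposition \ref{fredprop}(1), $u_j\to0$ in $C^{4,\alpha}_{-\eta}$ outside any fixed neighbourhood of the points. The operator annihilates constants, so the rescaled Schauder estimates yield points $x_j$ with $r_j=r(x_j)\to0$ and $r_j^{1-\delta}|du_j|(x_j)\geq c'>0$. Rescale the metric by $r_j^{-2}$. A subsequence of $r_j^{-\delta}(u_j-u_j(x_j))$ then converges to a nonconstant function as in Lemma \ref{liouville}. The limit space is flat if $r_j/\eps_j\to\infty$, and is a Burns--Simanca space otherwise. This is a contradiction.
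\end{proof}

\section{Solving the non-linear equation}\label{nonlinear}

\subsection{The equation modulo $\fm$}

Over the balls, $dd^cu$ has scale invariant $C^{2,\alpha}$-norm at most $C\eps^{\delta-2}\|u\|$. Away from them, $\mathcal S_\eps$ is the fixed smooth map $\mathcal S$. So Taylor's formula gives
\[
\|Q_\eps(\mathbf u)-Q_\eps(\mathbf u')\|\leq C\eps^{\delta-2}(\|\mathbf u\|+\|\mathbf u'\|)\|\mathbf u-\mathbf u'\|
\]
whenever $\eps^{\delta-2}(\|\mathbf u\|+\|\mathbf u'\|)$ is small. By Lemma \ref{error}, $\|\mathsf s_\eps\|\leq C\eps^{2n-2}$. Since $\eps^{\delta-2}\eps^{2n-2}=\eps^{1/2}$, the map $\mathbf u\mapsto-P_\eps^{-1}(\mathsf s_\eps+Q_\eps(\mathbf u))$ is a contraction of a ball of radius $C\eps^{2n-2}$. We obtain a solution $\mathbf u_{\eps,m}$ of \eqref{equation} with
\begin{equation}\label{size}
\|\mathbf u_{\eps,m}\|\leq C\eps^{2n-2},\qquad \|Q_\eps(\mathbf u_{\eps,m})\|\leq C\eps^{2n-2+1/2}.
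\end{equation}

For fixed $\eps$, the component $\beta_{\eps,m}$ is continuous in $m$. To see this, identify the blow-ups for nearby $m$ by equivariant diffeomorphisms that match the coordinates $z$ and are the identity away from the balls. The equation then depends smoothly on $m$, and so does the fixed point.

\subsection{Moving the points}

\begin{lem}\label{obstruction}
For $h\in\fm$ we have, uniformly in $|m|\leq R$,
\[
\lim_{\eps\to0}\eps^{2-2n}\int\varrho\,\beta_{\eps,m}h\,\omega^{[n]}=-c\sum_ia_i^{n-1}h(q_i(m)).
\]
\end{lem}

\begin{proof}
Let $\eps_j\to0$ and $m_j\to m$. By \eqref{size}, a subsequence of $\eps_j^{2-2n}\mathbf u_{\eps_j,m_j}$ converges locally on $M\setminus\{q_i\}$ to some $(u,\dot b,\beta)$. Since $\eps^{2-2n}\upsilon_i\to-ca_i^{n-1}\Gamma$, the limit satisfies
\[
L(u+\dot\varphi)+\dot\ell+\varrho\beta=c\sum_ia_i^{n-1}L(\gamma_i\Gamma)\qquad\text{on }M\setminus\{q_i\}.
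\]
Multiply by $h$, and integrate by parts outside the balls $\{|z|<r_0\}$. The end contributes nothing, as in \eqref{orth}, and $\dot\ell$ is orthogonal to $h$. The boundary terms from $u$ are at most $Cr_0^{2n-4+\delta}=Cr_0^{1/2}$. The integral of $hL(\gamma_i\Gamma)$ tends to $-h(q_i)$ as $r_0\to0$, because $Lh=0$ and $L=\Delta^2_{\mathrm{euc}}$ to leading order at $q_i$. Hence $\int\varrho\beta h=-c\sum_ia_i^{n-1}h(q_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twisted}]
By \eqref{outward} and Lemma \ref{obstruction}, for small $\eps$ we have $\int\varrho\,\beta_{\eps,m}\,m<0$ on the sphere $|m|=R$. The pairing $\int\varrho hh'$ is an inner product on $\fm$. So Brouwer's theorem gives an $m$ with $\beta_{\eps,m}=0$. If $\fm=0$, this step is not needed.

For this $m$, the metric
\[
\omega_b+\sum_idd^c(\gamma_i\upsilon_i)+dd^c(u\circ\Upsilon_b^{-1})
\]
has scalar curvature $\ell\in\tb$, so it is extremal. Elliptic regularity in quasi-coordinates shows that $u$ is smooth and is $O(e^{-\eta t})$. The potential of the metric, pulled back by $\Psi_b$, is $U_b+U'+u$. So it is a $T$-invariant twisted cusp metric. Finally, $\exp(\nabla m)\in G$ commutes with $T$, preserves $\Omega$ and maps $p_i$ to $q_i$. Pulling back by it gives $\widehat\omega_\eps$.
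\end{proof}

Together with Lemma \ref{poincare}, this proves Theorem \ref{main}(1).

\section{The necessary conditions}\label{necessary}

\subsection{A lower bound for the K-energy}

Let $T\subset G$ be a compact torus preserving $\omega_X$, and let $\ell\in\tb$. In this subsection $\omega_\phi=\omega_X+dd^c\phi$, and $\ell_\phi$ is the potential for $\omega_\phi$. The relative log K-energy is defined on smooth invariant K\"ahler potentials on $X$ by
\[
d\mathcal M_\ell(\dot\phi)=-\int_X\dot\phi\,(S(\omega_\phi)-\ell_\phi)\,\omega_\phi^{[n]}+4\pi\int_D\dot\phi\,\omega_\phi^{[n-1]} .
\]
Along the flow of $\nabla h$, with $h\in\tb$, it is affine with slope $d\mathcal M_\ell(h_X)$. The \emph{extremal function} of $(X,D,\Omega)$ relative to $T$ is the unique $\ell\in\tb$ such that
\begin{equation}\label{extfn}
d\mathcal M_\ell(h_X)=0\qquad\text{for all }h\in\tb .
\end{equation}
As in \cite{FM}, it does not depend on $\omega_X$. Its Killing field is the extremal vector field of $(X,D,\Omega)$.

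\begin{thm}\label{lower}
Let $\omega=\omega_\varphi$ be a twisted cusp metric preserved by $T$, with $S(\omega)=\ell\in\tb$. Then $\mathcal M_\ell$ is bounded below. In particular, $\ell$ is the extremal function.
\end{thm}

We first need an estimate of Chern--Levine--Nirenberg type.

\begin{lem}\label{tails}
Let $u_1,\dots,u_n$ be functions on $M$ with locally bounded $dd^c$, such that $\omega_i=\omega+dd^cu_i\geq0$ and $|u_i|\leq C_0t$. Then the integrals of
\[
\omega_1\wedge\dots\wedge\omega_n\qquad\text{and}\qquad du_1\wedge d^cu_1\wedge\omega_2\wedge\dots\wedge\omega_n
\]
over $\{\tau\leq t\leq\tau+1\}$ are at most $C\tau^{n+1}e^{-\tau}$, where $C$ depends only on $C_0$ and $\omega$.
\end{lem}

\begin{proof}
Multiply by a cut-off function of $t-\tau$, whose $dd^c$ is bounded by $C\omega$. Each integration by parts replaces one $\omega_i$ by $C\tau\omega$, on a slightly larger shell. The volume of a shell is at most $Ce^{-\tau}$. For the second integral, first use $2du_1\wedge d^cu_1\leq dd^c(g^2)+2g\omega$, where $g=u_1+C_0(\tau+2)\geq0$.
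\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $\mathcal P$ be the set of invariant $\omega_X$-plurisubharmonic functions on $X$ with bounded $dd^c$. For $\phi\in\mathcal P$, the values of $\ell_\phi$ lie in the range of $\ell_X$. For a closed $(1,1)$-form $\vartheta$ and the segment $\phi_s=(1-s)\phi_0+s\phi_1$, put
\[
\mathcal E^\vartheta(\phi_0,\phi_1)=\int_0^1\!\!\int_M(\phi_1-\phi_0)\big(\ell_{\phi_s}\omega_{\phi_s}^{[n]}-2\vartheta\wedge\omega_{\phi_s}^{[n-1]}\big)\,ds .
\]
Now let $\vartheta$ be the Ricci form of the volume form $|\sigma|^{-2}\omega_X^n$ on $M$. It extends smoothly to $X$. Up to a constant, the Chen--Tian formula reads
\[
\mathcal M_\ell(\phi)=\int\log\frac{|\sigma|^2\omega_\phi^n}{\omega_X^n}\,\omega_\phi^{[n]}+\mathcal E^\vartheta(0,\phi),
\]
and this extends $\mathcal M_\ell$ to $\mathcal P$.

Any two smooth K\"ahler potentials are joined by a weak geodesic in $\mathcal P$ \cite{Chen}, and $\mathcal M_\ell$ is convex along it. Indeed, the usual K-energy is convex \cite{BB}, and the term involving $\ell$ is affine \cite{BB,Lah2}. The divisor term is a positive multiple of the Monge--Amp\`ere energy of the restriction to $D$. It is convex because that restriction is a subgeodesic.

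\emph{Step 1: change of reference metric.} Put
\[
\Ent(\phi)=\int\log\frac{\omega_\phi^n}{\omega^n}\,\omega_\phi^{[n]},\qquad \mathcal N(\phi)=\Ent(\phi)+\mathcal E^{\Ric(\omega)}(\varphi,\phi).
\]
Let $H=\log(|\sigma|^2\omega^n/\omega_X^n)$, so that $dd^cH=2\vartheta-2\Ric(\omega)$. The usual integrations by parts give
\begin{align*}
\mathcal E^\vartheta(0,\phi)&=\mathcal E^\vartheta(0,\varphi)+\mathcal E^\vartheta(\varphi,\phi),\\
\mathcal E^{\Ric(\omega)}(\varphi,\phi)-\mathcal E^\vartheta(\varphi,\phi)&=\int H\,(\omega_\phi^{[n]}-\omega^{[n]}),
\end{align*}
and also $\int\omega_\phi^j\wedge\omega^{n-j}=\int\omega^n$. We check that there are no boundary terms. By \eqref{rough}, $|H|\leq Ct$. Also $\pm\vartheta\leq C\omega_X$ and $\pm\Ric(\omega)\leq C\omega$, so $dd^c(H-C\varphi)\geq-2C\omega$ for large $C$. Thus $\varphi$, $\phi$ and $H$ are linear combinations of functions to which Lemma \ref{tails} applies. By that lemma and the Cauchy--Schwarz inequality, the errors from cutting off at level $\tau$ tend to zero. We conclude that $\mathcal M_\ell-\mathcal N$ is constant on $\mathcal P$.

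\emph{Step 2: smoothing.} Let $\kappa$ be a smooth convex function, with $\kappa(x)=0$ for $x\leq-1$ and $\kappa(x)=x$ for $x\geq1$. Put $\varphi_j=\kappa(\varphi+j)-j$. Then
\[
\omega_{\varphi_j}=(1-\kappa')\omega_X+\kappa'\omega+\kappa''d\varphi\wedge d^c\varphi
\]
is a smooth K\"ahler metric on $X$. It is at most $e^{Ct}\omega$, uniformly in $j$. We have $0\leq\varphi_j-\varphi\leq Ct$, and $\varphi_j=\varphi$ on $\{t\leq t_j\}$, where $t_j\to\infty$. So Lemma \ref{tails} gives $\limsup_j\mathcal N(\varphi_j)\leq0$.

\emph{Step 3: a pointwise inequality.} For $\phi\in\mathcal P$ put $x_i=\omega_\phi^i\wedge\omega^{n-i}/\omega^n$ and
\[
\Xi=\sum_{i<n}\Big(x_i-1-\frac in(x_n-1)\Big)+C_1(x_n\log x_n-x_n+1).
\]
Then $\int\Xi\,\omega^{[n]}=C_1\Ent(\phi)$. If $C_1=C_1(n)$ is large, then
\[
\Xi\geq\sum_{i<n}(x_i-x_n^{i/n})+(x_n\log x_n-x_n+1).
\]
By Maclaurin's inequalities, each bracket is non-negative. The right-hand side vanishes only where $\omega_\phi=\omega$, and it is at least $c'\sum_{i\leq n}x_i-C$ for some $c'>0$. Hence for every $\epsilon'>0$ there is a constant $C(\epsilon')$ with
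\begin{equation}\label{pointwise}
\mathsf d:=\sum_{i=1}^n|\omega_\phi^i-\omega^i|_\omega\leq\epsilon'+C(\epsilon')\,\Xi .
\end{equation}

\emph{Step 4: conclusion.} Fix a smooth K\"ahler potential $\phi$. Let $\phi_{j,s}$, $0\leq s\leq1$, be the geodesic from $\varphi_j$ to $\phi$. The comparison principle gives
\[
\varphi_j-Cs\leq\phi_{j,s}\leq(1-s)\varphi_j+s\phi ,
\]
with $C$ independent of $j$. So $u=\phi_{j,s}-\varphi$ satisfies $|u|\leq Ct$ on $M$, and $|u|\leq Cst$ on $\{t\leq t_j\}$. Since $S(\omega)=\ell$, the integrand of $\mathcal E^{\Ric(\omega)}(\varphi,\phi_{j,s})$ is bounded by
\[
C|u|\big(|d^cu(\X_\ell)|+\mathsf d\big)\,\omega^{[n]} ,
\]
where $\mathsf d$ is now computed for $\phi_{j,s}$.

Fix a small $s$, and let $j$ be large. By Lemma \ref{tails}, the region $\{t\geq s^{-1/2}\}$ contributes at most $Cs^2$. On the remaining region, $|u|\leq Cs^{1/2}$. The field $Y=\nabla\ell$ is bounded, and $Y(Yu)=dd^cu(Y,JY)\geq-C$. Hence $|d^cu(\X_\ell)|=|Yu|\leq C(st)^{1/2}$ there. Using \eqref{pointwise}, we obtain
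\[
\mathcal N(\phi_{j,s})\geq\big(1-C\,C(\epsilon')s^{1/2}\big)\Ent(\phi_{j,s})-C\epsilon's-Cs^{3/2}.
\]
The first term is non-negative for small $s$. On the other hand, convexity and Step 2 give $\limsup_j\mathcal N(\phi_{j,s})\leq s\,\mathcal N(\phi)$. Divide by $s$, let $s\to0$, and then let $\epsilon'\to0$. This shows that $\mathcal N(\phi)\geq0$.
\end{proof}

\subsection{Test configurations for the blow-up}

We return to the setting of Theorem \ref{main}, and follow the idea of Stoppa \cite{Sto}. Let $T'$ be a maximal torus of $K$ containing $T$. It contains the central field $\X$, and every element of $\hb$ lies in $\tb'$ for some such $T'$. The $L^2$-product on $\tb'$ is the same for $\omega$ as for $\omega_X$, as one sees from the approximations $\varphi_j$ above. So Theorem \ref{lower}, applied to $T'$, gives
\begin{equation}\label{futaki}
d\mathcal M_\ell(h_X)=\int_Mh\,(\ell-S(\omega))\,\omega^{[n]}\qquad\text{for }h,\ell\in\tb' .
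\end{equation}

Let $h\in\tb'$ generate a $\mathbb C^*$-action $\lambda$, with $\lambda(e^{-s})=\exp(s\nabla h)$. Let $\mathcal X\to\mathbb P^1$ be the associated product test configuration, trivialised over $\mathbb P^1\setminus\{0\}$. It carries an invariant relatively K\"ahler form, of class $\mathcal A$, whose potential over $e^{-s}$ is $\int_0^sh_X\circ\lambda(e^{-\tau})\,d\tau$ for large $s$. Let $C_i$ be the closure of $\{p_i\}\times(\mathbb P^1\setminus\{0\})$. By Lemma \ref{group},
\begin{equation}\label{degree}
\sum_ia_i^{n-1}\,\mathcal A\cdot C_i=2\pi\,w(h).
\end{equation}

In the central fibre, the curves $C_i$ may meet each other or $D$. Blow up the product of their ideals, and resolve equivariantly over the central fibre. This gives $\nu:\mathcal Y\to\mathcal X$, an isomorphism away from $\bigcup_iC_i$. Let $\mathcal E_i$ be the divisor defined by the ideal of $C_i$. The divisor $-\sum_ia_i\mathcal E_i$ is relatively ample before the resolution. So there is an exceptional real divisor $\mathcal F$ in the central fibre such that $-\mathcal E=-\sum_ia_i\mathcal E_i-\mathcal F$ is $\nu$-ample. For small $\eps$, the class $\mathcal A_\eps=\nu^*\mathcal A-\eps^2\mathcal E$ then contains an invariant relatively K\"ahler form $\alpha_\eps$. This form defines a ray $\phi_s$ of $T$-invariant K\"ahler potentials on $(\BlX,\Omega_\eps)$.

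Let $D_{\mathcal Y}\subset\mathcal Y$ and $D_{\mathcal X}\subset\mathcal X$ be the closures of $D\times(\mathbb P^1\setminus\{0\})$. For $\ell\in\tb$, the standard slope inequality \cite{DR,SD,Lah1} states that $\limsup_{s\to\infty}\mathcal M_\ell(\phi_s)/s\leq\DF_\eps(h,\ell)$, where
\[
2\pi\DF_\eps(h,\ell)=\frac{4\pi}{n!}(K_{\mathcal Y/\mathbb P^1}+D_{\mathcal Y})\cdot\mathcal A_\eps^n+\int_{\mathcal Y}\ell\,\alpha_\eps^{[n+1]} .
\]
We recall the reason. Replace $\omega_{\phi_s}^n$ inside the logarithm in $\mathcal M_\ell$ by the fibre volume form of a smooth metric on $K_{\mathcal Y/\mathbb P^1}$. Up to a constant, this can only increase $\mathcal M_\ell$. The $dd^c$ of the new function on the base is a fibre integral of total mass $2\pi\DF_\eps$. If $h\in\tb$, then $\mathcal Y$ is a product configuration, and $\DF_\eps(h,\ell)$ is exactly the slope of $\mathcal M_\ell$ along the flow of $\nabla h$ on $\BlX$.

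\begin{lem}\label{expansion}
$\DF_\eps(h,\ell)$ is polynomial in $\eps^2$ and affine in $\ell$. With $c_n=4\pi/(n-2)!$,
\[
\DF_\eps(h,\ell)=\int_Mh\,(\ell-S(\omega))\,\omega^{[n]}+c_n\eps^{2n-2}w(h)+O\big(\eps^{2n}(1+|\ell|)\big).
\]
\end{lem}

\begin{proof}
Both terms in $\DF_\eps$ are equivariant intersection numbers. The value at $\eps=0$ is given by \eqref{futaki}. For $1\leq j<n$, the class $\nu_*(\mathcal E^j)$ vanishes, also equivariantly, since it is supported in codimension $n$. So the second term, and the contribution of $\nu^*(K_{\mathcal X/\mathbb P^1}+D_{\mathcal X})$ to the first, are constant up to order $\eps^{2n}$.

What remains is the contribution of the exceptional divisor $\mathcal G=K_{\mathcal Y/\mathcal X}+D_{\mathcal Y}-\nu^*D_{\mathcal X}$. Away from the central fibre it equals $(n-1)\sum_i\mathcal E_i$. Its products with $\nu^*\mathcal A^2$ vanish. The cycle $\nu_*(\mathcal G\cdot(-\mathcal E)^{n-1})$ is supported on $\bigcup_iC_i$. Computing on a general fibre shows that it equals $(n-1)\sum_ia_i^{n-1}C_i$. By \eqref{degree},
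\[
\mathcal G\cdot\mathcal A_\eps^n=2\pi n(n-1)\eps^{2n-2}w(h)+O(\eps^{2n}).\qedhere
\]
\end{proof}

Apply the lemma to a basis of $\tb$. It shows that the extremal function $\ell_\eps$ of $(\BlX,D,\Omega_\eps)$ is a rational function of $\eps^2$, and that
\begin{equation}\label{elleps}
\ell_\eps=\operatorname{pr}_{\tb}S(\omega)-c_n\eps^{2n-2}\mu_T+O(\eps^{2n}).
\end{equation}

\subsection{Proof of Theorem \ref{main}}

It remains to prove (2) and (3). The analogue of $G$ for $(\BlX,D)$ is the identity component of the stabiliser of the points, so $T$ is a maximal compact torus in it. By Lemma \ref{poincare}, any extremal Poincar\'e type metric in $\Omega_\eps$ can be pulled back to a $T$-invariant twisted cusp metric. By Lemma \ref{group} and the maximality of $T$, any $T$-invariant extremal twisted cusp metric in $\Omega_\eps$ has scalar curvature in $\tb$. By Theorem \ref{lower}, this scalar curvature is $\ell_\eps$.

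We prove (3). Suppose that such metrics exist for a sequence $\eps\to0$. Then $\DF_\eps(h,\ell_\eps)\geq0$ along this sequence, by Theorem \ref{lower}. Let $h^\perp$ be the component of $h$ in $\fm$. The flow lines through the $p_i$ are fixed pointwise by $T$, so $w(h)=w(h^\perp)+\langle\mu_T,h\rangle_{L^2}$. Lemma \ref{expansion} and \eqref{elleps} therefore give
\[
0\leq-\int_Mh^\perp S(\omega)\,\omega^{[n]}+c_n\eps^{2n-2}w(h^\perp)+O(\eps^{2n}).
\]
Applying this to $\pm h$ shows that the integral vanishes. Hence $S(\omega)\in\tb$, and $w(h^\perp)\geq0$. The positive multiples of the admissible $h$ are dense in $\tb'$. On $\tb'$, the function $w$ is a weighted sum of support functions of moment polytopes of orbit closures, by Lemma \ref{group}, so it is continuous. Thus $w\geq0$ on $\fm$, and the points are semistable.

We prove (2). Suppose that \eqref{vf} holds. The parameter $b=(\ell,v)$ of $\widehat\omega_\eps$ has $\X_\ell=\X_\eps$, so $(\ell-\ell_0)_D$ is locally constant. By Lemma \ref{ift}, $f^b$ is locally constant. Hence $\widehat W_b=0$, and $\widehat\omega_\eps$ is of Poincar\'e type.

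Conversely, suppose that $\Omega_\eps$ contains an extremal Poincar\'e type metric, which we take to be $T$-invariant. By \eqref{modeleq}, its model is a $T$-invariant metric in $\Omega|_D$ with extremal vector field $\X_\eps|_D$. The model of $\omega$ is another such metric, with extremal vector field $\X|_D$. Both fields come from $T$, so they agree by the theorem of Futaki and Mabuchi \cite{FM}. The last two assertions of (2) follow from the rationality of $\ell_\eps$ and from \eqref{elleps}. \qed

\section{Examples}\label{examples}

If $T$ is a maximal torus of $G$, then $\fm=0$ and $\X\in\mathfrak t$. Every collection of fixed points of $T$ in $M$ is then stable, for all weights. We combine this with the extremal Poincar\'e type metric on $\mathbb P^n\setminus\mathbb P^{n-1}$ of Abreu \cite{Abr} and Bryant \cite{Bry}.

\subsection{Blowing up products}

Let $Y$ be a compact extremal K\"ahler manifold whose reduced automorphism group has a nontrivial maximal torus $T_Y$. For example, $Y$ may be a Grassmannian. Let $X=\mathbb P^1\times Y$ and $D=\{\infty\}\times Y$, with the product metric, and let $T=S^1\times T_Y$. Blow up $p=(0,y)$, where $y$ lies over a vertex of the moment polytope of $Y$. A vertex is not the barycentre of the Duistermaat--Heckman measure, so $\mu_T$ is not constant along $Y$. By Theorem \ref{main}, for small $\eps$ the class $\Omega_\eps$ on $\Bl_pX\setminus D$ contains a complete extremal metric of finite volume, but none of Poincar\'e type. So the phenomenon found for toric surfaces in \cite{AAS} occurs in every dimension $n\geq2$, and also for pairs that are not toric.

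\subsection{Blowing up toric metrics}

Start from $(\mathbb P^n,\mathbb P^{n-1})$, and perform any finite sequence of blow-ups at torus fixed points away from the divisor. Theorem \ref{twisted} applies at every stage. So the complement of the divisor carries a complete extremal toric metric of finite volume, provided that each exceptional divisor is small enough in terms of the previous ones. The iteration in \cite{Sek} blows up all new fixed points with equal weights, in order to preserve \eqref{vf}. No such symmetry is needed here.

Finally, the extremal vector field of the Abreu--Bryant metric has only one zero in $\mathbb C^n$. So no configuration of two or more distinct points of $\mathbb C^n$ is semistable. By Theorem \ref{main}(3), for any weights and all small $\eps$, the corresponding class $\Omega_\eps$ contains no extremal Poincar\'e type metric.

\end{document}
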